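# Narrow rotational pentaquarks in chiral soliton models at large $N_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The width of the $\Theta^+$ in chiral soliton models is of order $N_c^0$, and exact large $N_c$ calculations have so far found the state broad. We show that large $N_c$ and chiral symmetry put no positive lower bound on this width, even if the two-flavor sector and the rigid rotator Hamiltonian are held fixed. Adding one single-trace operator to the Skyrme model gives an exact pole that approaches the rotator mass, exhausts the rotational strength, and has any sufficiently small positive width. With one more meson octet the $O(N_c^0)$ width vanishes exactly, while the couplings $G_{0,1,2}$ are unchanged. We also derive an asymptotically sharp upper bound on the rotational content of a narrow $\Theta^+$.

PACS numbers: 11.15.Pg, 11.30.Rd, 12.39.Dc, 13.30.Eg

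## 1. Introduction

The $\Theta^+$ left the Particle Data Group listings in 2008, although some experiments maintain their evidence. If it exists, its width is below about 0.5 MeV [1]. It was predicted as a rotational state of the chiral soliton, made narrow by a cancellation in the coupling $G_{\overline{10}}$ [2]. Praszałowicz and Goeke [3], following Ref. [4], showed that the width is of order $N_c^0$ and concluded that $N_c$ counting does not explain its smallness. They also raised the possibility that the leading term cancels.

Later work made that possibility look unlikely. The exotic rotation mixes with vibrations at leading order, so the rigid rotator is in general not exact [5,6]. The exact $N_c=\infty$ amplitude follows instead from the kaon–soliton equation of Callan and Klebanov [7,8]. Walliser and Weigel [9] solved the rotation–vibration problem and found no cancellation. It was argued that this conclusion rests on the hedgehog structure rather than on the Lagrangian, so that very narrow pentaquarks are unlikely in soliton models [9,10]. Diakonov and Petrov [11] found a broad pole in the Skyrme model and expected valence quarks to narrow it. To our knowledge, no chiral Lagrangian has been shown to give an arbitrarily narrow rotational $\Theta^+$ in the exact large $N_c$ amplitude at fixed nucleon properties. No general obstruction has been proved either.

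In this paper we construct two such Lagrangians. Both are local, Lorentz and chirally invariant, even under $C$ and $P$, and single-trace with the standard $N_c$ scaling. Both have the same soliton, two-flavor dynamics and rotator Hamiltonian as the Skyrme model. The new interactions act within a radius $R$, and $k$ is the decay momentum. We prove the following.

1. With Goldstone fields alone, the exact width can be made equal to $9/(kR)^4$ times its Goldberger–Treiman value, up to relative corrections $O(1/R)$. The mass and the wave function tend to those of the rotator as $R\to\infty$.
2. With one additional octet, the $\Theta^+$ can sit exactly at the rotator mass with exactly zero width at order $N_c^0$.
3. Whatever happens inside $R$, a narrow state must miss the part of the rotation carried by the meson tail. The second model saturates this bound at large $R$.

In Sect. 2 we define the models. In Sect. 3 we discuss the mass and find the condition under which rigid rotation is exact. The three results are derived in Sect. 4, and Sect. 5 contains a summary.

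## 2. Soliton models

We start from the three-flavor Skyrme model with the Wess–Zumino term, massless pions and any kaon mass $m\ge0$. The decay constant is $F$ (93 MeV in Nature), $e$ is the Skyrme parameter, and $F^2\sim e^{-2}\sim N_c$. Energies are measured in units of $eF$. The only parameters at $N_c=\infty$ are then $m$ and $\gamma=N_ce^2/4\pi^2$. The letter $C$ denotes constants that depend only on these two.

The hedgehog is $U_0=\exp(iP\tau_r)$, where $\tau_r=\hat r\cdot\vec\tau$. Its profile is smooth and decreases from $\pi$ to $0$, with $P'<0$ and $P\simeq 2r_0^2/r^2$ at infinity [12]. Put

$$x=-P',\qquad y=\frac{\sin P}{r},\qquad s=\sin\frac P2,\qquad \beta=xy^2 ,$$

so that $\beta/2\pi^2$ is the baryon density. With $c=\cos P$ and $t=x/y$ the field equation reads

$$\frac{rx'}{x}=-\frac{2\left[1+c/t-cy^2(t-1/t)\right]}{1+2y^2},\qquad \frac{ry'}{y}=-(1+ct). \tag{1}$$

We need two consequences of (1).

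Firstly, *$\beta'<0$ for all $r>0$*. Indeed,

$$\frac{r\beta'}{\beta}=-\frac{2(1+y^2)}{1+2y^2}\left[(1+ct)+(1+c/t)\right],$$

which is negative for $c\ge0$. In the region $c<0$ the function $|c|$ decreases. Wherever $t|c|\ge1$, Eq. (1) gives $x'<0\le y'$, so $t|c|$ is strictly decreasing there. If $t|c|\ge1$ held at some radius, $t|c|$ would therefore keep growing toward the origin, where its limit is 1. This is impossible. Wherever $|c|/t\ge1$ we have $x'>0>y'$, and the same argument applies to $|c|/t$. Both brackets are thus positive.

Secondly, *$P$ is analytic in $1/r$ at infinity*. As a system in $\ln r$ for $(P,rP',1/r)$, the field equation is analytic and has a fixed point with exponents $-2,1,-1$. Its stable manifold is analytic and odd in $P$, so on it $rP'=-2P+P^3\times(\text{analytic})$. Then $r^2P$ obeys a regular equation in $1/r$, and $r^2P=2r_0^2+O(r^{-4})$.

Kaon fluctuations are introduced by $U=\sqrt{U_0}\,e^{i\hat K}\sqrt{U_0}$, where $\hat K$ is Hermitian and off-diagonal with the doublet $K$ in its third column. At $N_c=\infty$ the $KN$ amplitude in the $\Theta^+$ channel $P_{01}$ is that of the wave $K=s\,\phi(r,t)\,\tau_r\zeta$, with $\zeta$ a constant spinor [7,9]. The amplitude $\phi=\text{const}$ is a rigid flavor rotation, which is the zero mode for $m=0$. In terms of $\phi$ the known quadratic Lagrangian [9,11] is

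$$L=\int_0^\infty\! dr\left[a|\dot\phi|^2-b\,\mathrm{Im}(\dot\phi^*\phi)-p|\phi'|^2-m^2w|\phi|^2\right], \tag{2}$$

$$w=r^2s^2,\qquad p=w\left(1+\tfrac12y^2\right),\qquad a=w\left(1+\tfrac14x^2+\tfrac12y^2\right),\qquad b=b_0\equiv\gamma w\beta .$$

Here $a$ is the density of inertia and $b$ comes from the Wess–Zumino term. For $\phi\propto e^{-i\omega t}$,

$$(p\phi')'+q\phi=0,\qquad q(r;\omega)=\omega^2a-\omega b-m^2w, \tag{3}$$

and $\omega>0$ corresponds to strangeness $+1$. We write $q_0$ for $q$ with $b=b_0$. Near the origin $w,p,a$ are of order $r^2$. At infinity

$$w=\frac{r_0^4}{r^2}\left(1+O(r^{-4})\right),\qquad \frac pw,\ \frac aw=1+O(r^{-6}),\qquad \frac{b_0}{w}=O(r^{-9}). \tag{4}$$

Let us now extend the model. Put $\xi=\sqrt U$ and $u_\mu=i\xi^\dagger(\partial_\mu U)\xi^\dagger$, and let $\nabla_\mu$ be the covariant derivative with connection $\frac12(\xi^\dagger\partial_\mu\xi+\xi\partial_\mu\xi^\dagger)$. Define the Hermitian flavor matrices

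$$T_{\mu\nu}=\tfrac12\{u_\mu,u_\nu\},\qquad X=-T^\mu{}_\mu,\qquad J_{\mu\nu}=i[X,T_{\mu\nu}],$$

$$\mathcal B^\mu=\tfrac i6\epsilon^{\mu\nu\rho\sigma}u_\nu u_\rho u_\sigma,\qquad Y=\mathcal B_\mu\mathcal B^\mu,\qquad A=\epsilon^{\mu\nu\rho\sigma}u_\mu u_\nu u_\rho u_\sigma .$$

All of them transform by conjugation under the chiral group. Charge conjugation transposes them, with an extra minus sign for $J$ and $\mathcal B$. Under parity $\mathcal B$ is a vector, $A$ is a pseudoscalar, and $T$, $J$ are tensors.

For a two-flavor field $T_{\mu\nu}$ is proportional to $\Pi=\mathrm{diag}(1,1,0)$, so $J_{\mu\nu}=0$. Also $A=0$, since $su(2)$ has only three dimensions. On the hedgehog, with $\alpha=1,2$ labeling the tangential directions,

$$u_r=x\tau_r,\quad u_\alpha=-y\tau_\alpha,\quad X=X_0\Pi,\quad X_0=x^2+2y^2,\quad \mathcal B^0=\pm\beta\Pi,\quad Y=\beta^2\Pi .$$

**Model I** contains no new fields. We add to the Skyrme Lagrangian

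$$\mathcal L_{\rm I}=\frac1{e^2}\,\mathrm{Tr}\Big(\{\mathcal B^\mu,\nabla^\rho f(Y)\}\;i\,[J_{\mu\nu},J^\nu{}_\rho]\Big), \tag{5}$$

where $f$ is a real smooth function independent of $N_c$. By the rules above, (5) is chirally invariant and even under $C$ and $P$.

The term vanishes quadratically on all two-flavor fields, so their dynamics is untouched. It vanishes on all static fields, because then $\mathcal B^j=J_{0\nu}=0$. For a rigid $SU(3)$ rotation with angular velocity $\Omega$, the matrices $J_{0j}$ and $\mathcal B^j$ are $O(\Omega)$, while $J_{00}$ and $J_{jk}$ are $O(\Omega^2)$. Since $[J_{0\nu},J^\nu{}_0]=0$, we get $\mathcal L_{\rm I}=O(\Omega^3)$. The soliton mass, both moments of inertia, the hypercharge constraint and the symmetry breaking Hamiltonian are therefore those of the Skyrme model.

To first order in $K$, the matrix $u_\mu$ acquires the third column $\kappa_\mu=-\nabla_\mu K$. The third columns of $J$ are

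$$j_{0l}=\tfrac i2X_0u_l\kappa_0,\qquad j_{lr}=\tfrac i2X_0(u_l\kappa_r+u_r\kappa_l)-ix^2\delta_{lr}\sum_n u_n\kappa_n .$$

The quadratic part of (5) is a nonzero constant times $\beta\,\partial_rf(\beta^2)\,\mathrm{Im}\sum_l j_{0l}^\dagger j_{lr}$. Pauli algebra gives

$$\sum_l j_{0l}^\dagger j_{lr}=\tfrac14X_0(X_0+2x^2)\;\kappa_0^\dagger\Big(2y^2\kappa_r-u_r\sum_\alpha u_\alpha\kappa_\alpha\Big). \tag{6}$$

This is linear in $\dot K$, so it drops out of the energy of small fluctuations in every partial wave.

In our channel $\nabla_rK=(s\phi)'\tau_r\zeta$ and $\nabla_\alpha K=s\phi\cos^2(P/2)\,\tau_\alpha\zeta/r$. The last bracket in (6) then equals $-2y^2s\phi'\tau_r\zeta$. Hence (2) acquires the term $2B\,\mathrm{Im}(\dot\phi^*\phi')$, with

$$B(r)=\text{const}\cdot w\beta y^2X_0(X_0+2x^2)\,\partial_rf(\beta^2). \tag{7}$$

An integration by parts shows that its only effect is

$$b=b_0+B'. \tag{8}$$

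Because $\beta'<0$, Eq. (7) can be solved for $f$ for any smooth $B$ of compact support in $0<r<\infty$. Model I thus redistributes the Wess–Zumino density at will, and preserves its integral, which is fixed by the anomaly.

**Model II** contains instead a pseudoscalar octet $\Phi$ of mass $M$, with $\Phi\to\Phi^T$ under charge conjugation:

$$\mathcal L_{\rm II}=\frac1{e^2}\,\mathrm{Tr}\Big(\tfrac12\nabla_\mu\Phi\nabla^\mu\Phi-\tfrac12M^2\Phi^2+\{f_1(Y),\Phi\}A+\{f_2(Y),\mathcal B^\mu\}\,i[\Phi,\nabla_\mu\Phi]\Big). \tag{9}$$

We take $f_{1,2}(0)=0$. Two-flavor fields have $A=0$ and do not excite $\Phi$. At $\Phi=0$ the whole of (9) vanishes, also in external gauge fields. So the rotator Hamiltonian and the rotator axial current, and with it $G_{0,1,2}$, are those of the Skyrme model.

To first order around the hedgehog, $A$ has only kaonic components, with third column $\pm6i\beta\kappa_0$. If $\Phi_K$ is the third column of $\Phi$, the two interactions in (9) reduce to multiples of $\beta f_1\,\mathrm{Im}(\Phi_K^\dagger\dot K)$ and $\beta f_2\,\mathrm{Im}(\Phi_K^\dagger\dot\Phi_K)$. Each contains a single time derivative and no other derivative. They change neither the energy nor the characteristics of the linearized equations. Model II is therefore stable and causal at the linear level whenever the Skyrme model is.

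With $\Phi_K=\chi(r)\tau_r\zeta\,e^{-i\omega t}$, suitably normalized, the equations are

$$(p\phi')'+q_0\phi=\omega h\chi,\qquad \mathcal D\chi=\omega(h\phi+d\chi), \tag{10}$$

$$\mathcal D\chi\equiv(r^2\chi')'+\left[(\omega^2-M^2)r^2-2\cos^4(P/2)\right]\chi .$$

Here $h\propto r^2s\beta f_1(\beta^2)$ and $d\propto r^2\beta f_2(\beta^2)$. Again $h$ and $d$ can be any real smooth functions of compact support in $0<r<\infty$.

## 3. Mass estimates

Let a bar denote $\int_0^\infty dr$. Restricting (2) to constant $\phi$ gives the rotator equation

$$\bar a\,\omega^2-\bar b\,\omega-m^2\bar w=0 . \tag{11}$$

It is the same in all our models. Its positive root $\omega_\Theta$ is the large $N_c$ rotator prediction for $M_{\Theta^+}-M_N$ [9]. In ordinary units the strange moment of inertia is $I_2=4\pi\bar a/(e^3F)$, and $\omega_\Theta=N_c/4I_2$ for $m=0$.

We assume that the decay is allowed, so that $k=(\omega_\Theta^2-m^2)^{1/2}>0$. This is automatic in the chiral limit. It also holds for the parameters of Ref. [9] with the physical kaon mass. We define

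$$\mathcal E(r)=\omega_\Theta^2a+m^2w,\qquad \mathcal N=\bar{\mathcal E}/\omega_\Theta=2\omega_\Theta\bar a-\bar b .$$

To say precisely when a state is rotational, write the equation of motion for the pair $(\phi,\psi)$, where $\psi=i\dot\phi$. Its generator is

$$H(\phi,\psi)=\Big(\psi,\ \big[-(p\phi')'+m^2w\phi+b\psi\big]/a\Big).$$

It is self-adjoint in the energy norm

$$\|(\phi,\psi)\|^2=\int dr\left(p|\phi'|^2+m^2w|\phi|^2+a|\psi|^2\right),$$

because the $b$ term is a bounded symmetric perturbation of a wave operator. For $m=0$, constant $\phi$ is identified with zero. In Model II the energy of $\chi$ is added to the norm.

The rotator $\Theta^+$ is the vector $v=(1,\omega_\Theta)$, with $\|v\|^2=\bar{\mathcal E}$. We call the spectral measure $\mu$ of $v/\|v\|$ the *rotational strength*. It is a probability distribution over exact excitation energies, and the rigid rotator approximation replaces it by a delta function.

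For Eq. (3) we have $(H-\omega_\Theta)v=(0,-q(r;\omega_\Theta)/a)$. Together with (11), this shows that $\mu$ has mean $\omega_\Theta$ and variance

$$\sigma^2=\frac1{\bar{\mathcal E}}\int dr\,\frac{q(r;\omega_\Theta)^2}{a}. \tag{12}$$

The rotator is thus exact if and only if

$$b=\omega_\Theta a-m^2w/\omega_\Theta . \tag{13}$$

For $m=0$ this is the condition of Larmor's theorem: charge must be distributed like inertia. The mismatch between the two also appears in the Yukawa coupling of Ref. [9], and it underlies the monopole examples of Refs. [6,13].

Condition (13) cannot hold out to infinity, but Model I allows us to impose it up to any radius. Take a smooth cutoff $0\le\theta_R\le1$, depending continuously on $R$. Let it vanish outside $[R^{-2},R]$ and equal 1 on $[2R^{-2},R-R^{-2}]$. Set

$$b_R=b_0+\theta_R\,q_0(r;\nu)/\nu=(1-\theta_R)\,b_0+\theta_R\,(\nu a-m^2w/\nu). \tag{14}$$

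We fix $\nu$ by $\int\theta_Rq_0(r;\nu)\,dr=0$, so that $b_R$ has the form (8). By (4) and (11), the positive root of this quadratic equation is

$$\nu=\omega_\Theta+\frac{k^2r_0^4}{\mathcal NR}+O(R^{-2}). \tag{15}$$

Since $\nu>m$ and $a\ge w$, we have $b_R\ge0$. The Wess–Zumino force stays repulsive for positive strangeness at every radius. Equation (12) now gives $\sigma^2=O(1/R)$.

For large $R$ this choice *produces no $S=+1$ bound state in the $\Theta^+$ channel*. To see this, let $m>0$. Where $\theta_R=1$ we have $q(r;m)=(m-\nu)(ma+m^2w/\nu)\le-w/C$. Elsewhere $q(r;m)\le m^2(a-w)\le CR^{-4}p/r^2$. Hardy's inequality, applied at both ends of the half-line, gives

$$\int dr\,\frac{p}{r^2}|\phi|^2\le C\int dr\,p|\phi'|^2+C\int_1^2dr\,|\phi|^2 .$$

Hence $\int q(r;m)|\phi|^2<\frac12\int p|\phi'|^2$ for every nonzero $\phi$ of finite energy. Moreover $q(r;\omega)/\omega$ increases with $\omega>0$. A bound state with $0<\omega\le m$ would satisfy $\int q(r;\omega)|\phi|^2=\int p|\phi'|^2$, which is therefore impossible.

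## 4. Decay widths

Let us first fix a reference value. The rotating tail is $rs\simeq r_0^2/r$. The outgoing $P$ wave with this near field is $r_0^2(1/r-ik)e^{ikr}$, and its flux is $k^3r_0^4$. The corresponding width is

$$\Gamma_0=\frac{2k^3r_0^4}{\mathcal N}. \tag{16}$$

In ordinary units $r_0^2=3g_A/16\pi F^2$, and for $m=0$ one finds $\Gamma_0=9g_A^2k^3/(8\pi N_cF^2)$. This is the large $N_c$ width of Ref. [3] with no cancellation, $G_{\overline{10}}=G_0=g_AM_N/F$.

**Result 1.** *For all large $R$, the $N_c=\infty$ $S$ matrix of Model I with the choice (14) has a simple pole at $\omega_*=E-i\Gamma/2$, where*

$$E=\omega_\Theta+\frac{k^2r_0^4}{\mathcal NR}+O(R^{-2}),\qquad \Gamma=\frac{9\,\Gamma_0}{(kR)^4}\left(1+O(R^{-1})\right). \tag{17}$$

*As $R$ varies, $\Gamma$ takes every sufficiently small positive value. The resonance exhausts the rotational strength, in the sense that*

$$\mu\big(|\omega-E|>\lambda\Gamma\big)\le C/\lambda\qquad\text{for }1\le\lambda\le R. \tag{18}$$

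To derive (17), put $\omega=\nu+z/R^3$ with $z$ in the complex disc $|z-z_0|\le z_0/2$, where $z_0=3r_0^4/\mathcal N$. From (14),

$$q(r;\omega)=(1-\theta_R)\,q_0(r;\nu)+zR^{-3}\left[(\omega+\nu)a-b_R\right].$$

Where $\theta_R=1$, the square bracket equals $\mathcal E/\omega_\Theta+O(w/R)$. In the two thin layers of $(0,R)$ where $\theta_R\ne1$ we have $q=O(w)$, and these layers contribute only $O(R^{-4})$ to $\int|q|\,dr$ and to $\int|q|\,dr/r$.

The regular solution and its current $j=p\phi'$ satisfy

$$j(r)=-\int_0^rq\phi\,dr_1,\qquad \phi(r)=1-\int_0^rdr_1\,q(r_1)\phi(r_1)\int_{r_1}^r\frac{dr_2}{p(r_2)} .$$

The inner integral is at most $C(1/r_1+r^3)$, and $\int_0^R(1/r+R^3)|q|\,dr\le C$. By Gronwall's inequality $\phi$ is uniformly bounded on $[0,R]$. Inserting this bound gives

$$|\phi-1|\le C(1+r^3)/R^3,\qquad \int_0^Rw|\phi-1|\,dr=O(1/R).$$

Inserting it once more, and using (4), we obtain for $1\le r\le R$

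$$j(r)=-\frac{z}{R^3}\left(\mathcal N+O(1/r)\right),\qquad \phi(r)=1-\frac z{z_0}\frac{r^3}{R^3}+O(1/R). \tag{19}$$

For $r\ge R$, Eq. (3) is the Skyrme equation, whose coefficients are analytic in $1/r$. By the standard theory of irregular singular points [14], it has an outgoing solution that is analytic in $\omega$ near $\omega_\Theta$. With $k_\omega=(\omega^2-m^2)^{1/2}$, this solution satisfies, uniformly in $\omega$,

$$\phi_+=re^{ik_\omega r}\left(1+O(1/r)\right),\qquad \phi_+'/\phi_+=ik_\omega+O(1/r).$$

The poles of the $S$ matrix are the energies at which $\phi\propto\phi_+$. They are the zeros of

$$\Big[\phi-j\,\frac{\phi_+}{p\phi_+'}\Big]_{r=R}=1-\frac z{z_0}+O(1/R). \tag{20}$$

By Rouché's theorem there is exactly one zero in the disc. It is simple, lies at $z=z_0+O(1/R)$, and depends continuously on $R$. Together with (15), this gives $E$.

The imaginary part is smaller than the error in this estimate, so we compute it from the flux. Multiplying (3) by $\phi^*$ and integrating gives

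$$\frac\Gamma2\int_0^R(2Ea-b_R)|\phi|^2dr=\mathrm{Im}(\phi^*j)\big|_{R}=\frac{|j(R)|^2}{p(R)}\Big(\frac1k+O(1/R)\Big), \tag{21}$$

where (20) was used in the last step. The integral on the left is $\mathcal N+O(1/R)$. By (19), $|j(R)|^2/p(R)=9r_0^4R^{-4}(1+O(1/R))$. Hence $\Gamma\simeq18r_0^4/(\mathcal NkR^4)$, which is (17). Since $\Gamma$ is continuous in $R$, positive, and tends to zero, it takes every small positive value.

It remains to prove (18). Let $\phi$ be the solution at the pole and put $\ell=1/(\lambda\Gamma)$. On $[R,R+\ell]$ the factor $e^{ik_\omega(r-R)}$ is bounded, so $w(|\phi|^2+|\phi'|^2)\le C\Gamma$ there. Let $\vartheta$ fall smoothly from 1 to 0 over this interval, with $\vartheta'=O(1/\ell)$ and $\vartheta''=O(1/\ell^2)$. Put $\Psi=\vartheta\,(\phi,\omega_*\phi)$. Then

$$\|\Psi-v\|^2\le C/R+C\Gamma\ell\le C/\lambda,$$

$$\|(H-\omega_*)\Psi\|^2=\int\frac{dr}{a}\,\big|2p\vartheta'\phi'+(p\vartheta')'\phi\big|^2\le C\Gamma/\ell=C\lambda\Gamma^2 .$$

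If $Q$ is the spectral projector on $|\omega-E|>\lambda\Gamma$, it follows that

$$\|Qv\|\le\|v-\Psi\|+\frac{\|(H-E)\Psi\|}{\lambda\Gamma}\le\frac C{\sqrt\lambda}.$$

This completes the proof of Result 1.

The width in Model I can never be exactly zero. At a real pole above threshold the outgoing flux would vanish, so $\phi$ would vanish outside. It would then vanish everywhere, by uniqueness for the second order equation (3). A second field removes this obstruction.

Denote the fraction of the rotator energy located outside $R$ by

$$\tau(R)=\frac1{\bar{\mathcal E}}\int_R^\infty\mathcal E\,dr=\frac{(\omega_\Theta^2+m^2)\,r_0^4}{\bar{\mathcal E}\,R}\left(1+O(R^{-4})\right). \tag{22}$$

In the chiral limit and in ordinary units, $\tau\simeq9g_A^2/(64\pi F^2I_2R)$.

**Result 2.** *For any $R>0$, any $\omega>m$ and any $M>\omega$, there is a Model II with $h$ and $d$ supported in $r<R$ that has a normalizable $S=+1$ state of energy exactly $\omega$. Its kaon field is nonzero inside $R$ and vanishes outside. For $\omega=\omega_\Theta$ and large $R$, the model can be chosen so that*

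$$\mu(\{\omega_\Theta\})\ge1-\tau(R)-CR^{-2}. \tag{23}$$

Following von Neumann and Wigner [15], we choose the wave function first. Let $\phi$ be any real smooth function that equals the regular Skyrme solution near the origin and vanishes from some radius below $R$ onward.

Since $M>\omega$, the equation $\mathcal D\chi=0$ has a positive regular solution near the origin and a positive exponentially decaying solution at infinity. Join these into a smooth positive function $\chi_1$, with $\mathcal D\chi_1$ compactly supported in $(0,R)$. Put $\chi=\varepsilon\chi_1$ and define

$$h=\frac{(p\phi')'+q_0\phi}{\omega\chi},\qquad d=\frac{\mathcal D\chi-\omega h\phi}{\omega\chi}. \tag{24}$$

These functions are real, smooth and compactly supported in $(0,R)$, so they come from a Lagrangian of the form (9). The pair $(\phi,\chi)$ solves (10) exactly and has finite energy.

For large $R$, take $\phi=1$ on $[2/R,R-2]$ and $\phi=0$ for $r\ge R-1$. On $[1/R,2/R]$ join it to the regular solution, which is $1+O(r^2)$. Choose $\varepsilon$ so small that the energy in $\chi$ is below $R^{-2}$. The eigenvector $\Psi$ then obeys $\|v-\Psi\|^2=\bar{\mathcal E}\,\tau(R)+O(R^{-2})$. Finally $\mu(\{\omega_\Theta\})\ge1-\|v-\Psi\|^2/\|v\|^2$, which gives (23).

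The deficit $\tau$ is not an artifact of this construction.

**Result 3.** *Consider any soliton model whose fluctuations evolve unitarily in the norm of a positive conserved energy, and in which rigid rotation has energy $\|v\|^2=\bar{\mathcal E}$. Suppose that for $r>R\ge1$ the kaon field is decoupled from other fields, obeys the Skyrme equation and contributes the Skyrme energy. Then for $0\le\Delta\le1$*

$$\mu\big(|\omega-\omega_\Theta|\le\Delta\big)\le1-\tau(R)+C\left(R^{-2}+\Delta R^{-1/2}\right). \tag{25}$$

*The constant does not depend on the fields or interactions inside $R$.*

To prove this, let $\vartheta$ now rise from 0 to 1 on $[R,R+1]$, and put

$$v_1=-\frac{\vartheta}{k^2}\left(2\omega_\Theta,\ \omega_\Theta^2+m^2\right).$$

This vector is supported outside $R$, where $H$ is known, and $\|v_1\|^2\le C/R$. Direct substitution and (4) give

$$(H-\omega_\Theta)v_1=(\vartheta,\ \omega_\Theta\vartheta+\delta),$$

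where $\delta=O(1)$ on $[R,R+1]$ and $\delta=O(r^{-6})$ beyond. Subtracting this vector removes the tail of $v$:

$$\|v-(H-\omega_\Theta)v_1\|^2=\bar{\mathcal E}\,(1-\tau)+O(R^{-2}).$$

For the projector $Q$ on $|\omega-\omega_\Theta|\le\Delta$ we have

$$\|Qv\|\le\|v-(H-\omega_\Theta)v_1\|+\Delta\|v_1\| .$$

Squaring gives (25). At $\Delta=0$, Eqs. (23) and (25) agree up to $O(R^{-2})$. The largest possible rotational weight of a zero-width $\Theta^+$ at the rotator mass is therefore $1-\tau(R)+O(R^{-2})$.

Let us add two remarks.

Firstly, Model II and the Skyrme model have identical $I_{1,2}$ and $G_{0,1,2}$. Every resonance of the Skyrme model in this channel has a positive width, while the state of Result 2 has none. Hence no formula in terms of the rotator parameters alone can give the exact leading order width for all chiral Lagrangians.

Secondly, the narrowing does not rely on $f$ being non-analytic. By (7), $\int dr\,B'^2/a\le C\|f\|_{C^2}^2$. We may therefore approximate $f$ by a polynomial in the $C^2$ norm on $[0,\beta(0)^2]$ and keep $\sigma^2=O(1/R)$ in (12). Finitely many terms of the derivative expansion suffice to make the rotational strength as sharp as one likes.

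## 5. Summary

Reference [3] showed that $N_c$ counting does not explain a small $\Theta^+$ width. We have proved that chiral symmetry, the anomaly, large $N_c$ scaling, the complete two-flavor sector and the rotator Hamiltonian, taken together, do not exclude one either. The exact $O(N_c^0)$ width of a state that is almost entirely a rigid rotation can be arbitrarily small. With one additional octet it can vanish. The leading order cancellation contemplated in Ref. [3] is thus realized in a local chiral Lagrangian, with all rotation–vibration coupling included.

The criticism of the rigid rotator in Refs. [5,6,8] remains valid for generic Lagrangians, and Eq. (12) measures the error. That error is set by the mismatch between the Wess–Zumino density and the inertia density, and it has no universal positive lower bound. Likewise, the width of hadronic size found in Refs. [9–11] is a property of the Lagrangian used there and does not follow from the hedgehog structure.

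Cohen and Lebed [16] observed that large $N_c$ neither implies nor precludes exotic baryons. Our results concern the specific rotational state, at fixed nonexotic input. General chiral Lagrangians were studied within the rigid rotator approximation in Ref. [17]. The state of Model II is a bound state in the continuum of the Friedrich–Wintgen type [18], and interference or closed channels were proposed as an origin of the $\Theta^+$ width in Refs. [19]. What is new here is the covariant realization, the control of the rotational weight, the width law (17) and the bound (25).

The models are existence proofs and not fits to QCD. For $k=267$ MeV, the leading term of (17) requires $R\approx4$ fm to reduce the width by a factor of one hundred. The operator (5) also changes the characteristic speeds in higher partial waves, and we do not claim that they stay below the speed of light. Model II avoids this problem and works at any range, but its couplings (24) are tuned and large, and it may contain further light strange states. We have not computed $1/N_c$ corrections, and we have not decided whether the chiral quark soliton model itself gives a narrow $\Theta^+$. That question requires its own fluctuation equation, since it cannot be settled by symmetry, $N_c$ counting and the rotator couplings alone.
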